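\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\sech}{sech}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}

\title{Einstein-Dirac wormholes and the sign of the frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wormholes, Einstein-Dirac-Maxwell equations, invariant regions}

\begin{document}

\begin{abstract}
We prove that neutral Dirac fields of positive frequency cannot support a static, spherically symmetric, asymptotically flat wormhole. Weinbaum recently reached this conclusion numerically for one frequency and one angular momentum. Our theorem allows any number of modes with arbitrary masses and angular momenta. It extends to charged fields coupled to a Maxwell field, provided that the frequency measured by static observers is non-negative. The proof constructs an invariant region which separates the two asymptotic ends. The only exception left by the theorem is the lowest Landau level of a light fermion around a magnetic charge. We show that this exception is genuine by constructing smooth wormholes from such a mode of positive frequency, a Maxwell field and a cluster of collisionless particles.
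\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wormholes}

A traversable wormhole joins two asymptotically flat regions without a horizon between them \cite{MT}. We use the definition of \cite{Sobak}. A dot denotes $\dd/\dd\rho$.

\begin{definition}\label{def-wh}
A \emph{wormhole} is the manifold $\mathbb R^2\times\mathbb S^2$ with a metric
\[
g=-e^{2\tau(\rho)}\dd t^2+r(\rho)^2\,(\dd\rho^2+g_{\mathbb S^2}),\qquad \tau,r\in C^\infty(\mathbb R),\quad r>0,
\]
such that, as $\rho\to\pm\infty$, the radius $r$ tends to infinity while $\tau$ and the Misner-Sharp mass $M=\frac r2(1-\dot r^2/r^2)$ have finite limits. It is \emph{symmetric} if $\tau$ and $r$ are even.
\end{definition}

The matter in such a spacetime violates the averaged null energy condition (ANEC) \cite{FSW}. One can force this by reversing a sign in the Lagrangian, as for a phantom field. The classical Dirac field violates the ANEC with its usual Lagrangian, and it has therefore become a prominent candidate for a wormhole made of known matter.

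\subsection{Einstein-Dirac-Maxwell theory}

We work in Planck units. The matter consists of Dirac fields with masses $m\ge0$ and charges $q\in\mathbb R$, minimally coupled to gravity and to a Maxwell field, and possibly of further classical fields. By \emph{Einstein-Dirac theory} we mean the case of neutral Dirac fields and no other matter.

For any source, let $\mu,p,p_\perp$ denote $8\pi r^2$ times its energy density, radial pressure and tangential pressure, and put $T=\mu-p-2p_\perp$. We call a source \emph{ordinary} if these functions are continuous and
\begin{equation}\label{eq-ordinary}
\mu\ge0,\qquad \mu+p\ge0,\qquad T\ge0 .
\end{equation}
A Maxwell field with electric charge $Q(\rho)$ and magnetic charge $Q_m$ is ordinary, since it has $\mu=-p=p_\perp=(Q^2+Q_m^2)/r^2$. So are Yang-Mills fields, collisionless matter, and perfect fluids with $0\le p\le\mu/3$.

\subsection{Static spherically symmetric spinor ansatz}

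Following Finster, Smoller and Yau \cite{FSY}, we obtain a spherically symmetric source by occupying equally all $2j+1$ states with given frequency $\omega$, angular momentum $j$ and parity. We call such a multiplet a \emph{mode}. It is described by two real functions, not both zero, which satisfy
\begin{equation}\label{eq-dirac}
\dot\alpha=k\alpha-r(\eps+m)\beta,\qquad \dot\beta=r(\eps-m)\alpha-k\beta .
\end{equation}
Here $k=\pm(j+\frac12)$ is a non-zero integer, and $\eps=(\omega-q\phi)e^{-\tau}$, where $\phi$ is the electric potential. The gauge invariant function $\eps$ is the frequency measured by a static observer. We call it the \emph{local frequency}. For a neutral field it has the sign of $\omega$.

Write $n=\alpha^2+\beta^2$, $s=\alpha^2-\beta^2$ and $u=2\alpha\beta$. After absorbing a positive constant into $(\alpha,\beta)$, the stress tensor of a mode is \cite[\S3]{FSY}
\begin{equation}\label{eq-stress}
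\mu=e^{-\tau}\eps n,\qquad p=e^{-\tau}\Big(\eps n-ms-\frac{ku}{r}\Big),\qquad p_\perp=e^{-\tau}\frac{ku}{2r},
\end{equation}
so that $T=e^{-\tau}ms$. For a family of modes indexed by $i$, the stress tensors add, and the Maxwell equations are
\begin{equation}\label{eq-maxwell}
\dot\phi=-e^\tau Q/r,\qquad \dot Q=\tfrac12re^{-\tau}\sum_iq_in_i .
\end{equation}

If $qQ_m\ne0$, then $2qQ_m$ must be an integer, and the same formulas hold with $k^2=(j+\frac12)^2-(qQ_m)^2$ and $j+\frac12=|qQ_m|,|qQ_m|+1,\dots$, cf.\ \cite{KYG,MMP}. The first of these multiplets is the \emph{lowest Landau level}. It has $k=0$, and it is the only kind of mode with $|k|<1$.

\begin{definition}
A finite or countable family of modes on a wormhole is \emph{admissible} if
\begin{equation}\label{eq-adm}
\sum_i\int_{\mathbb R}\Big(1+m_i+\frac{|k_i|}{r}\Big)\,n_i\,r\,\dd\rho<\infty .
\end{equation}
\end{definition}

The particle number of a mode is $\frac12\int e^{-\tau}nr\,\dd\rho$. Hence a finite family is admissible exactly when its modes are normalizable. For infinite families we require the Einstein equations only almost everywhere.

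\begin{remark*}
Mixed states are included, because occupation numbers can be absorbed into the amplitudes. Finite coherent superpositions of neutral bound states give nothing new. Indeed, a stress tensor equal to the Einstein tensor of $g$ is unchanged by averaging over time translations, rotations and the antipodal map. This averaging fills the multiplets and removes the cross terms between different pairs $(\omega,k)$.
\end{remark*}

\subsection{Earlier work and present results}

Bl\'azquez-Salcedo, Knoll and Radu \cite{BKR} reported symmetric Einstein-Dirac-Maxwell wormholes, obtained numerically by reflection at the throat. Danielson, Satishchandran, Wald and Weinbaum \cite{DSWW} showed that the reflected fields do not solve the equations there. Konoplya and Zhidenko \cite{KZ} then found smooth asymmetric solutions numerically, and Kain \cite{Kain} studied the time evolution of such solutions. These have negative frequency, so their Dirac fields have negative energy density at the throat.

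Weinbaum \cite{Weinbaum} argued that only fields of positive frequency describe particles, and asked whether these can support a wormhole in Einstein-Dirac theory. He found that bound states of positive frequency can violate the ANEC on a fixed wormhole geometry, so the standard obstruction does not apply. He also found numerical solutions of the coupled system with one flat end and a regular throat. His searches for a second end failed, both for a single mode and, in the symmetric case, for two modes of opposite parity with the same $\omega$ and $j$. He took this as strong evidence that no such wormhole exists. To our knowledge there has been no proof, even for a single mode.

\begin{theoremintro}\label{thm-A}
No wormhole solves the Einstein equations with a source consisting of ordinary matter and an admissible family of modes which satisfy, at every point,
\begin{equation}\label{eq-hyp}
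\eps_i\ge0\qquad\text{and}\qquad k_i^2+m_i^2r^2\ge1 .
\end{equation}
\end{theoremintro}

\begin{remark*}
The second condition is automatic outside the lowest Landau level. Thus, in every Einstein-Dirac-Maxwell wormhole with admissible modes and no magnetic charge, some mode has negative energy density somewhere, whatever the masses and charges are. The proof does not use \eqref{eq-maxwell}: the $\eps_i$ may be arbitrary non-negative continuous functions.
\end{remark*}

In Einstein-Dirac theory we can also exclude the opposite sign.

\begin{theoremintro}\label{thm-B}
Einstein-Dirac theory has no wormhole supported by an admissible family of modes with all $\omega_i\ge0$, and none supported by finitely many normalizable modes with all $\omega_i<0$.
\end{theoremintro}

The first assertion answers Weinbaum's question. Our last result shows that the second condition in \eqref{eq-hyp} cannot be dropped. Recall that an \emph{Einstein cluster} \cite{Einstein} consists of neutral particles on circular timelike geodesics. It has
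\begin{equation}\label{eq-cluster}
\mu\ge0,\qquad p=0,\qquad p_\perp=\tfrac12v^2\mu,\qquad\text{where } v^2=r\dot\tau/\dot r\in(0,1)
\end{equation}
on its support. It is ordinary and satisfies the dominant and strong energy conditions.

\begin{theoremintro}\label{thm-C}
Let $Q_m=1$, let $m>0$ be sufficiently small, and let $\ell\ge0$ be an integer. For every sufficiently large $q\in\frac12\mathbb N$ there is a symmetric wormhole which solves the Einstein-Dirac-Maxwell equations with one normalizable mode in the lowest Landau level and a smooth Einstein cluster in $4<r<5$. Furthermore:
\begin{itemize}
\item $\eps>0$ everywhere, and $\eps$ has a limit in $(0,m)$ at both ends;
\item $\alpha$ has exactly $2\ell$ zeros.
\end{itemize}
In particular, every constituent of the source has non-negative energy density.
\end{theoremintro}

\subsection{First-order system}

As in \cite{BFM,Sobak}, put
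\[
N=\dot r/r,\qquad \kappa=\dot\tau+N,\qquad W=\kappa+N .
\]
In terms of the total stress tensor, the Einstein equations are
\begin{equation}\label{eq-einstein}
2\dot N=1-N^2-\mu,\qquad 2\kappa N-N^2=1+p,\qquad \dot\kappa=1-\kappa^2+p+p_\perp .
\end{equation}
They imply
\begin{align}
\dot N&=N(\kappa-N)-\tfrac12(\mu+p),\label{eq-N}\\
\dot W&=1-W^2+3NW-3N^2-\tfrac12T.\label{eq-W}
\end{align}

For a mode with $(m,k)\ne(0,0)$, we introduce polar coordinates
\[
(\alpha,\beta)=\sqrt n\,(\cos\theta,\sin\theta),\qquad (mr,k)=\Lambda(\cos\chi,\sin\chi),\quad \Lambda>0,
\]
and set $\nu=e^{-\tau}n/r$, $\psi=2\theta-\chi$ and $\sigma=\sin\chi\cos\chi$. Note that $|\sigma|\le\frac12$ and $\dot\chi=-N\sigma$. Equation \eqref{eq-dirac} becomes
\begin{equation}\label{eq-polar}
\dot n=-2\Lambda n\sin\psi,\qquad \dot\theta=r\eps-\Lambda\cos\psi ,
\end{equation}
and hence
\begin{equation}\label{eq-nupsi}
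\dot\nu+\kappa\nu=-2\Lambda\nu\sin\psi,\qquad \dot\psi=2r\eps-2\Lambda\cos\psi+N\sigma .
\end{equation}
The contributions of the mode to \eqref{eq-N} and \eqref{eq-W} are given by
\begin{equation}\label{eq-source}
\mu+p=\nu\,(2r\eps-\Lambda\cos\psi),\qquad T=\nu\Lambda\cos\chi\cos(\psi+\chi).
\end{equation}

\subsection{Strategy and organization}

Our invariant region has an analogue in Sobak's study of Einstein-Yang-Mills wormholes with a phantom field \cite{Sobak}. If $\mu+p\ge0$, then \eqref{eq-N} makes the region $N<0$ forward invariant, and no throat can form. A phantom field destroys this property. Sobak recovers it by adding the amplitude $\zeta$ of the phantom field to $N$: the region $N+\zeta<0$ is invariant, and this drives his classification of orbits. We construct such a correction for Dirac fields. It vanishes at both ends of a wormhole, where $N\to\mp1$, so the resulting region separates the two ends. There are three steps.

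\begin{itemize}
\item \emph{Invariant region theorem} (\S\ref{sec-invariant}). Our correction is $\zeta=\frac12\sum\nu_if(\psi_i)$ for a periodic function $f$. We regard the $\eps_i$ as controls and choose $f$ like a verification function in optimal control. The condition $f'\le1$ gives the terms containing $\eps_i$ a favourable sign. A second correction, depending on $W$, replaces an a priori bound on $\kappa$.
\item \emph{Non-existence} (\S\ref{sec-nonexistence}). Theorem \ref{thm-A} follows by comparing the two ends. Negative frequencies are treated by a maximum principle.
\item \emph{Construction} (\S\ref{sec-construction}). We prove Theorem \ref{thm-C} by shooting from the throat, as in \cite{Sobak}. The geometry is a long, nearly extremal magnetic throat. Maldacena, Milekhin and Popov \cite{MMP} support such a throat by the negative Casimir energy of the lowest Landau level. We use instead the tension of a classical massive mode which tunnels through it.
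\end{itemize}

\section{Invariant region theorem}\label{sec-invariant}

Let $f$ be the $2\pi$-periodic Lipschitz function, and $B$ the odd $C^1$ function, given by
\[
f(\psi)=\begin{cases}\psi,&|\psi|\le\frac\pi2,\\[2pt] \frac\pi2\sin\psi,&\frac\pi2\le\psi\le\frac{3\pi}2,\end{cases}
\qquad
B(W)=\begin{cases}0,&0\le W\le1,\\ \frac13(W-1)^2,&1\le W\le4,\\ 2W-5,&W\ge4.\end{cases}
\]
Define
\[
G=N+B(W),\qquad \zeta=\frac12\sum_i\nu_if(\psi_i).
\]

\begin{theorem}[Invariant region theorem]\label{thm-invariant}
Consider a solution of \eqref{eq-einstein} on an interval, with a source consisting of ordinary matter and modes satisfying \eqref{eq-hyp}. Assume that $|N|\le1$ and that $\sum\Lambda_in_i$ is locally integrable. If $G+\zeta<0$ at one point, then $G+\zeta<0$ at all later points.
\end{theorem}

We will prove a linear differential inequality for $G+\zeta$. Write $b=B'(W)\in[0,2]$, and define the multiplier
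\[
H=\begin{cases}\operatorname{sgn}(N)\,\big(2-\tfrac12\max\{|N|,b\}\big),&NW>0,\\ 0,&NW\le0.\end{cases}
\]

\subsection{The geometric inequality}

By \eqref{eq-N} and \eqref{eq-W},
\begin{equation}\label{eq-G}
\dot G+\kappa G=J-\tfrac12(\mu+p+bT),
\end{equation}
where
\begin{equation}\label{eq-J}
J=\big[WB-b(W^2-1)\big]+(2W-B+3bW)\,N-3(1+b)N^2 .
\end{equation}

\begin{lemma}\label{lem-geom}
We have $J\le HG$ for all $|N|\le1$ and $W\in\mathbb R$.
\end{lemma}

\begin{proof}
Both sides are unchanged by $(N,W)\mapsto-(N,W)$. If $W=0$, then $J=-3N^2$ and $H=0$. So let $W>0$.

Suppose first that $N\le0$, so that $H=0$. For $W\le1$ we have $B=b=0$, and for $W\ge1$ convexity gives $0\le B\le b(W-1)$. Hence all three terms in \eqref{eq-J} are non-positive.

Now let $0<N\le1$, so that $G>0$. There are three ranges of $W$.

(i) If $W\le1$, then $J=(2W-3N)N\le(2-\frac12N)N=HG$.

(ii) If $1\le W\le4$, put $w=W-1\in[0,3]$. Then $b=\frac23w$, $G=N+\frac13w^2$, and
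\[
2G-J=(3+2w)N^2-w\big(4+\tfrac53w\big)N+\tfrac13w^2(5+w).
\]
We must show that this is at least $\frac12NG$ and at least $\frac12bG$. For the first bound,
\[
6\big(2G-J-\tfrac12NG\big)=(15+12w)N^2-w(24+11w)N+w^2(10+2w).
\]
This quadratic in $N$ has discriminant $w^2(25w^2-72w-24)$, which is non-positive on $[0,3]$. For the second bound,
\[
9\big(2G-J-\tfrac12bG\big)=9(3+2w)N^2-3w(13+5w)N+w^2(15+2w).
\]
The discriminant is now $9w^2(9w^2-14w-11)$, which is non-positive on $[0,2]$. For $w\ge2$, the derivative of the quadratic at $N=1$ is $54-3w-15w^2<0$. Its minimum over $N\le1$ is therefore its value at $N=1$, namely $2w^3-21w+27\ge1$.

(iii) If $W\ge4$, then $b=2$, $H=1$, and
\[
G-J=(7-6N)W-7-4N+9N^2\ge21-28N+9N^2\ge2. \qedhere
\]
\end{proof}

\subsection{The spinor inequality}

By \eqref{eq-nupsi} and \eqref{eq-source}, each mode satisfies
\begin{equation}\label{eq-mode}
\frac{\dd}{\dd\rho}\big(\nu f(\psi)\big)+(\kappa-H)\,\nu f(\psi)=\mu+p+bT-\nu D
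\end{equation}
almost everywhere. Here $\mu,p,T$ belong to that mode, and
\begin{align*}
D&=2r\eps\,(1-f')+\Lambda A-N\sigma f'+Hf,\\
A&=(2f'-1)\cos\psi+2f\sin\psi+b\cos\chi\cos(\psi+\chi).
\end{align*}
At the corners of $f$ either one-sided derivative may be used, because $\dot\psi=0$ almost everywhere on the set where $\cos\psi=0$.

To show that $D\ge0$ we need an elementary estimate.

\begin{lemma}\label{lem-F}
The function $F(x)=\cos x+2x\sin x$ satisfies
\[
F(x)\ge\big(2-\tfrac c2\big)|x|+\tfrac c2\qquad\text{for } |x|\le\tfrac\pi2,\quad 0\le c\le1 .
\]
\end{lemma}

\begin{proof}
It suffices to take $x\ge0$ and $c\in\{0,1\}$. We have
\[
F(x)-2x=\cos x\,\big[1-2x\tan(\tfrac\pi4-\tfrac x2)\big].
\]
By convexity of the tangent, $2x\tan(\frac\pi4-\frac x2)\le2x(1-\frac2\pi x)\le\frac\pi4$. This proves the case $c=0$, which implies the case $c=1$ for $x\ge1$. For $x\le1$, the bounds $\cos x\ge1-\frac12x^2$ and $\sin x\ge\frac56x$ give $F(x)\ge1+\frac76x^2\ge\frac32x+\frac12$.
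\end{proof}

\begin{lemma}\label{lem-spinor}
If $\eps\ge0$, $\Lambda\ge1$ and $|N|\le1$, then $D\ge0$.
\end{lemma}

\begin{proof}
The first term of $D$ is non-negative, since $f'\le1$. In both cases below we check that $A\ge0$, so that $\Lambda A\ge A$.

\emph{Case 1: $|\psi|\le\frac\pi2$.} Here
\[
A=F(\psi)+b\cos^2\chi\cos\psi-b\sigma\sin\psi\ge F(\psi)-b\sigma\sin\psi\ge F(\psi)-|\psi|\ge0 .
\]
It follows that
\begin{equation}\label{eq-D1}
D\ge F(\psi)-\tfrac12\,|b\sin\psi+N|+H\psi .
\end{equation}
If $H\psi\ge0$, the right side is at least $F(\psi)-|\psi|-\frac12$, which is non-negative by Lemma \ref{lem-F} with $c=1$. If $H\psi<0$, then $N$ and $\psi$ have opposite signs, so
\[
|b\sin\psi+N|\le\max\{b|\psi|,|N|\}.
\]
By the definition of $H$, and by Lemma \ref{lem-F} with $c=0$ and $c=|N|$,
\[
\tfrac12b|\psi|+|H\psi|\le2|\psi|\le F(\psi),\qquad
\tfrac12|N|+|H\psi|\le\tfrac12|N|+\big(2-\tfrac12|N|\big)|\psi|\le F(\psi).
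\]
So the right side of \eqref{eq-D1} is again non-negative.

\emph{Case 2: $\frac\pi2\le\psi\le\frac{3\pi}2$.} Put $a=-\cos\psi\in[0,1]$, so that $f'=\frac\pi2a$. Since $2\cos\chi\cos(\psi+\chi)=\cos\psi+\cos(\psi+2\chi)\ge-(1+a)$, we have
\[
A=\pi+a+b\cos\chi\cos(\psi+\chi)\ge\pi+a-\tfrac b2(1+a)\ge\pi-1 .
\]
Using $|N\sigma|\le\frac12$ and $|H|\le2-\frac b2$, we obtain
\[
D\ge\pi+a-\tfrac b2(1+a)-\tfrac\pi4a-\tfrac\pi2\big(2-\tfrac b2\big)\sqrt{1-a^2}.
\]
The right side is affine in $b$. At $b=0$ it is at least $(1-\frac\pi4)a\ge0$. At $b=2$ it equals
\[
\pi-1-\tfrac\pi4\big(a+2\sqrt{1-a^2}\big)\ge\pi-1-\tfrac{\sqrt5}{4}\pi>0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-invariant}]
All energy densities are non-negative, so \eqref{eq-einstein} gives $\sum r\eps_i\nu_i\le1-N^2-2\dot N$. By \eqref{eq-nupsi}, the function $\nu_if(\psi_i)$ and its derivative are bounded by a universal constant times $(r\eps_i+\Lambda_i+|\kappa|)\nu_i$. Hence the series for $\zeta$ converges in $W^{1,1}_{\rm loc}$ and may be differentiated term by term.

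Add half the sum of the identities \eqref{eq-mode} to \eqref{eq-G}. The stress terms of the modes cancel. With the subscript $o$ for the ordinary matter, we get
\[
\frac{\dd}{\dd\rho}(G+\zeta)+(\kappa-H)(G+\zeta)=(J-HG)-\frac12\sum_i\nu_iD_i-\frac12(\mu_o+p_o+bT_o)
\]
almost everywhere. The right side is non-positive by Lemma \ref{lem-geom}, Lemma \ref{lem-spinor} and \eqref{eq-ordinary}. The function $H$ is bounded and measurable, so $(G+\zeta)\exp\int(\kappa-H)$ is locally absolutely continuous and non-increasing.
\end{proof}

\section{Non-existence of wormholes}\label{sec-nonexistence}

It remains to locate the two ends of a wormhole relative to the invariant region.

\begin{lemma}\label{lem-ends}
On a wormhole, $N\to\pm1$ as $\rho\to\pm\infty$, and $W\to\pm2$ along suitable sequences $\rho\to\pm\infty$. For an admissible family of modes, $\sum n_i\to0$ at both ends.
\end{lemma}

\begin{proof}
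We have $N^2=1-2M/r\to1$, and the sign is fixed by $r\to\infty$. Since $\tau$ converges, the mean value theorem gives sequences along which $\dot\tau\to0$. This proves the claim about $W=2N+\dot\tau$. Finally, $r$ has a positive lower bound, so \eqref{eq-adm} and \eqref{eq-polar} show that $\sum n_i\in W^{1,1}(\mathbb R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Suppose that such a wormhole exists. Then $2\dot N\le1-N^2$ by \eqref{eq-einstein}. If $N<-1$ at some point, this persists at all later points. If $N>1$ at some point, this holds at all earlier points. Both contradict Lemma \ref{lem-ends}, so $|N|\le1$ (compare the positive mass theorem in \cite[\S V]{Weinbaum}). Thus Theorem \ref{thm-invariant} applies on $\mathbb R$.

By Lemma \ref{lem-ends}, $\zeta\to0$ at both ends, and $G\to\pm(1+B(2))=\pm\frac43$ along sequences $\rho\to\pm\infty$. So $G+\zeta$ is negative at some point and positive at a later one, which is a contradiction.
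\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
The first assertion is a special case of Theorem \ref{thm-A}. For the second, suppose that all $\omega_i<0$.

We claim that $\sup|\eps|>m$ for each mode. Otherwise
\begin{equation}\label{eq-u}
\dot u=2r(\eps s-mn)
\end{equation}
is non-positive. Since $u\to0$ at both ends, this forces $u\equiv0$. As $n>0$, one of $\alpha,\beta$ then vanishes identically and the other is a non-zero multiple of $e^{\pm k\rho}$. This contradicts Lemma \ref{lem-ends}.

Next, \eqref{eq-einstein} and \eqref{eq-stress} give
\[
\frac{\dd}{\dd\rho}(re^\tau\dot\tau)=\tfrac12re^\tau(\mu+p+2p_\perp)=r\sum_i\big(\eps_in_i-\tfrac12m_is_i\big).
\]
Since $\eps_i=\omega_ie^{-\tau}$, the claim shows that the right side is negative wherever $\tau$ is close to its infimum. The infimum is therefore not attained, and it equals the limit of $\tau$ at one end. By the symmetry $(\rho,\beta,k)\mapsto-(\rho,\beta,k)$, we may take this end to be $\rho=+\infty$. There $re^\tau\dot\tau$ is eventually decreasing, so $\tau$ is eventually monotone. So is $r$, and each $\eps_i$ has a limit below $-m_i$.

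Fix a mode and put $P=\eps n-ms-ku/r$. For large $\rho$, the ratio $-P/n$ lies between two positive constants. By \eqref{eq-dirac},
\[
\dot P=\dot\eps\,n-ku\,\frac{\dd}{\dd\rho}\frac1r .
\]
Hence $\dot P/P$ is integrable near infinity, and $P$ has a non-zero limit. This contradicts $n\to0$.
\end{proof}

\section{Construction of magnetic wormholes}\label{sec-construction}

We now prove Theorem \ref{thm-C}. Near the centre of the throat we arrange $0<\eps<m/2$, so that the mode violates the null energy condition. Its own electric field raises $\eps$ to about $m$ further out. The gravity of the cluster then lowers $\eps$ below $m$, which confines the mode.

\subsection{The initial value problem}

Take $k=0$ and $Q_m=1$. The cluster has $\mu=\mu_c(r)$ and $p_\perp=p_c:=\mu_c\dot\tau/(2N)$, where $\mu_c\ge0$ is a smooth function supported in $(4,5)$, chosen below. We use the variables
\[
R=re^\tau,\qquad X=Ne^{-\tau},\qquad \Phi=\eps e^\tau,\qquad Z=qQ .
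\]
Equation \eqref{eq-N}, the last equation in \eqref{eq-einstein}, and \eqref{eq-maxwell} become
\begin{equation}\label{eq-ivp}
\begin{gathered}
\dot r=XR,\qquad \dot X=-\tfrac12e^{-2\tau}(2\eps n-ms)-\tfrac12e^{-\tau}\mu_c,\\
\ddot R=R+r(\eps n-ms)+Rp_c,\qquad \dot\Phi=ZR/r^2,\qquad \dot Z=\tfrac12q^2re^{-\tau}n .
\end{gathered}
\end{equation}
We solve these together with \eqref{eq-dirac}, starting at $\rho=0$ from
\begin{equation}\label{eq-data}
r=R=r_0:=\big(1-\tfrac34m\delta\big)^{-1/2},\quad X=\dot R=Z=\beta=0,\quad \Phi=\tfrac m4,\quad \alpha=\sqrt\delta .
\end{equation}
Here $\delta=4\lambda/(\pi q^2)$, and $\lambda>0$ is the shooting parameter.

The constraint $\mathcal C=2\kappa N-N^2-1-p$ vanishes at $\rho=0$. The matter equations give $\dot p=-\dot\tau(\mu+p)+2Np_\perp$ for the total stress tensor, and then $\dot{\mathcal C}=-2N\mathcal C$. So all of \eqref{eq-einstein} holds. Moreover $Z\ge0$ for $\rho\ge0$, so $\Phi\ge m/4$ and $\eps>0$ as long as the solution exists.

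Wherever $N>0$, we may use $r$ as the independent variable. With $\Psi=\eps N$ and a prime for $\dd/\dd r$, we have $N^2=1-2M/r$, $e^{-\tau}=X/N$, and
\begin{equation}\label{eq-outer}
2M'=\mu,\qquad \frac{X'}X=-\frac{\mu+p}{2rN^2},\qquad \Psi'=\frac Z{r^2}-\Psi\,\frac{\mu+p}{2rN^2},\qquad Z'=\frac{q^2Xn}{2N^2}.
\end{equation}

\subsection{Two limit problems}

We choose $\mu_c$ first, then $m$, and finally $q$.

\emph{The exterior.} For $r\ge3$, define $\bar N=(1-2\bar M/r)^{1/2}$ and $\bar\Psi$ by
\[
2\bar M'=r^{-2}+\mu_c,\qquad \bar\Psi'=r^{-2}-\frac{\mu_c\bar\Psi}{2r\bar N^2},\qquad \bar N(3)=\bar\Psi(3)=\tfrac23 .
\]
Put $\bar V=(1-\bar N^2-r^{-2})/(2\bar N)$ and $h=\bar\Psi/\bar N$. For $\mu_c=0$ this is the extremal Reissner-Nordstr\"om solution, with $\bar N=\bar\Psi=1-1/r$ and $\bar V=1/r$. Fix $\mu_c\not\equiv0$ so small that $\bar N\ge\frac12$ everywhere and $0<\bar V<\bar N$ on $[4,5]$. Then $0<\bar\Psi<1$, so $0<h<2$, and
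\[
0<h(\infty)=1-\int_4^5\frac{\mu_c\bar\Psi}{2r\bar N^2}\,\dd r<1 .
\]
Choose $\gamma\in(1,\frac{11}{10}]$, $\eta>0$ and $r_c>5$ such that $\gamma h\le1-3\eta$ on $[r_c,\infty)$. We will shoot over $\lambda\in I=[m/4,\gamma m]$.

\emph{The throat.} While $r<4$, the system for $(r,X/\delta,R,\Phi,Z,\alpha/\sqrt\delta,\beta/\sqrt\delta)$ depends smoothly on $(\delta,\lambda)$, up to and including $\delta=0$. At $\delta=0$ we have $r=1$ and $R=\cosh\rho$. We mark the other limiting variables by a hat. They satisfy \eqref{eq-dirac} with $\hat\eps=\hat\Phi\sech\rho$ and $(\hat\alpha,\hat\beta)(0)=(1,0)$, and
\begin{gather*}
\hat Z=\frac{2\lambda}\pi\int_0^\rho\hat n\sech,\qquad \hat\Phi=\frac m4+\int_0^\rho\hat Z\cosh,\\
\hat X=-\frac12\int_0^\rho(2\hat\eps\hat n-m\hat s)\sech^2 .
\end{gather*}
Assume $m\le\frac1{24}$. Since $\hat n\le e^{2m\rho}$, the solution is global, and $\hat Z$ and $\hat X$ have limits $Z_*$ and $X_*$. Uniformly in $\lambda\in I$, we have
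\begin{gather}
0<\hat\eps\le\tfrac m4+Z_*,\label{eq-hat-eps}\\
|\hat Z-Z_*|+|\hat\eps-Z_*|=O(e^{-3\rho/4}),\qquad \hat X-X_*=O(e^{-7\rho/4}).\label{eq-rates}
\end{gather}

\begin{lemma}\label{lem-limit}
If $m$ is sufficiently small, then:
\begin{enumerate}
\item[(i)] for all $\lambda\in I$, we have $X_*\ge m/20$, and $Z_*h\le(1-2\eta)m$ on $[r_c,\infty)$;
\item[(ii)] $Z_*<m/3$ for $\lambda=m/4$, and $Z_*>m$ for $\lambda=\gamma m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\to0$. We have $Z_*=O(m)$, so $\hat\eps=O(m)$ and $(\hat\alpha,\hat\beta)\to(1,0)$ locally uniformly. By dominated convergence,
\[
\hat Z=\tfrac{2\lambda}\pi\arcsin(\tanh\rho)+o(m)\le\lambda\tanh\rho+o(m),
\]
uniformly in $\rho$ and $\lambda$. Thus $Z_*=\lambda+o(m)$, which gives all claims about $Z_*$. Integration yields $\hat\eps\le\lambda+(\frac m4-\lambda)\sech\rho+o(m)$. Since $\int_0^\infty\sech^2=1$ and $\int_0^\infty\sech^3=\frac\pi4$, we get
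\[
-2X_*\le\big(2-\tfrac\pi2\big)\lambda+\tfrac\pi8m-m+o(m).
\]
Finally, $\frac{11}{10}(2-\frac\pi2)+\frac\pi8-1<-\frac18$.
\end{proof}

Fix such an $m$. From now on, $o(1)$ refers to $q\to\infty$. All estimates are uniform in $\lambda\in I$, and constants do not depend on $q$.

\subsection{Convergence to the limit problems}

\begin{lemma}\label{lem-throat}
For large $q$, the solution of \eqref{eq-ivp}, \eqref{eq-data} reaches $r=3$ at a first point $\rho_q$, and $\rho_q\to\infty$. On $[0,\rho_q]$ we have $r>\frac12$ and $\eps=\hat\eps+o(1)$ uniformly. At $\rho_q$,
\[
N\to\tfrac23,\qquad Z\to Z_*,\qquad \eps\to Z_*,\qquad q^2e^{-\tau}n\to0 .
\]
\end{lemma}

\begin{proof}
Let $[0,\rho_q)$ be the maximal interval on which the solution exists with $\frac12<r<3$ and $\frac12<R/\cosh\rho<2$. The following estimates hold on this interval.

The function $e^\tau$ is comparable to $\cosh\rho$, and $n\le\delta e^{6m\rho}\le\delta e^{\rho/4}$ by \eqref{eq-polar}. Since $q^2\delta$ is bounded, \eqref{eq-ivp} gives in turn
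\begin{equation}\label{eq-apriori}
\dot Z=O(e^{-3\rho/4}),\qquad \Phi=O(\cosh\rho),\qquad \eps=O(1),\qquad \dot X=O(\delta e^{-7\rho/4}).
\end{equation}
Variation of constants and the bound $\sinh(\rho-x)\le e^{-x}\cosh\rho$ give
\[
R=r_0\cosh\rho+\int_0^\rho\sinh(\rho-x)\,r(\eps n-ms)\,\dd x=(1+O(\delta))\cosh\rho .
\]
Also $r-r_0=O(\delta\sinh\rho)$. No variable blows up at finite $\rho$ under these bounds, so $\rho_q\to\infty$.

On compact intervals the rescaled variables converge to the hatted ones. By \eqref{eq-apriori}, the convergence of $Z$ to $\hat Z$ and of $X/\delta$ to $\hat X$ is uniform on all of $[0,\rho_q)$. Integrating $\dot r=XR$ and using \eqref{eq-rates}, we find
\[
r=1+\delta\,(X_*+o(1))\sinh\rho+O(\delta).
\]
Since $r<3$ and $X_*\ge m/20$, the quantity $\delta\sinh\rho$ is bounded. Hence $\rho_q<\infty$ and
\[
r=1+\delta X_*\sinh\rho+o(1).
\]
The interval can therefore end only with $r(\rho_q)=3$. At that point $\delta X_*\cosh\rho_q\to2$, so $N=XR/r\to\frac23$.

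Next, \eqref{eq-rates} gives
\[
\Phi=\frac m4+\int_0^\rho\frac{(\hat Z+o(1))\cosh x}{(1+\delta X_*\sinh x)^2}\,\dd x
=\frac{(Z_*+o(1))\sinh\rho}{1+\delta X_*\sinh\rho}+O(e^{\rho/4}).
\]
Thus $\eps=\Phi r/R=Z_*+o(1)+O(e^{-3\rho/4})$. Together with \eqref{eq-rates} and the convergence on compact intervals, this proves the claims about $\eps$. Lastly, $q^2e^{-\tau}n=O(e^{-3\rho/4})$.
\end{proof}

\begin{lemma}\label{lem-exterior}
For large $q$, the solution continues from $\rho_q$ with $N>0$ to a point $\rho_c$ where $r=r_c$, and beyond $\rho_c$ for as long as $u\ge0$. Uniformly on this whole range,
\[
N=\bar N+o(1),\qquad \eps=Z_*h+o(1).
\]
Moreover $0<\dot\tau<N$ for $4\le r\le5$. If $u$ stays non-negative after $\rho_c$, then the solution exists for all $\rho\ge0$ and satisfies the conditions of Definition \ref{def-wh} at $+\infty$. In that case $\int_0^\infty nr\,\dd\rho<\infty$, and $\eps$ has a limit in $(0,m)$.
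\end{lemma}

\begin{proof}
The equations are invariant under $\tau\mapsto\tau-c$, $(\alpha,\beta)\mapsto e^{-c/2}(\alpha,\beta)$ with $\eps$ fixed. So we may assume in this proof that $\tau(\rho_q)=0$. By Lemma \ref{lem-throat}, at $r=3$ we then have
\[
(N,X,\Psi,Z,q\alpha,q\beta)\to\big(\tfrac23,\tfrac23,\tfrac23Z_*,Z_*,0,0\big).
\]
In these variables, \eqref{eq-outer} and \eqref{eq-dirac} form a system which is regular for $N>0$ and smooth in $q^{-1}$. The limiting solution has $N=\bar N$, $\Psi=Z_*\bar\Psi$, $Z=Z_*$ and $0<X\le\frac23$. Continuous dependence gives the claims on $[3,r_c]$, as well as $q^2n=o(1)$ there. The constraint gives $\dot\tau=\bar V+o(1)$ on this interval.

Beyond $r_c$, consider an interval on which $u\ge0$ and
\begin{equation}\label{eq-boot}
\tfrac14<N<2,\qquad 0<X<1,\qquad \eps<(1-\eta)m .
\end{equation}
By \eqref{eq-u} we have $u'\le-2\eta mn/N$, and so
\[
\int\frac{q^2n}{N}\,\dd r\le\frac{q^2u(r_c)}{2\eta m}=o(1).
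\]
Every spinor term in \eqref{eq-outer} therefore has $L^1$ norm $o(1)$, independently of the length of the interval. Since $\mu_c=0$ here, we obtain first $Z=Z_*+o(1)$ and $Q=o(1)$, and then
\[
M=\bar M+o(1),\qquad \log X=\log X(r_c)+o(1),\qquad \Psi=Z_*\bar\Psi+o(1).
\]
By Lemma \ref{lem-limit} (i), this strictly improves \eqref{eq-boot}. The pair $(\alpha,\beta)$ solves a linear equation in $r$ with bounded coefficients, so the solution continues while $u\ge0$.

If $u$ stays non-negative, then $r\to\infty$, and $\rho\to\infty$ because $\dd\rho=\dd r/(rN)$. The integrability just shown gives finite limits for $M$, $\log X$ and $\Psi$. Hence $N\to1$, and $\tau=\log(N/X)$ converges. The limit of $\eps$ is $Z_*h(\infty)+o(1)$, which lies in $(0,m)$. Finally $\int nr\,\dd\rho=\int n\,\dd r/N<\infty$.
\end{proof}

\subsection{The shooting argument}

\begin{proof}[Proof of Theorem \ref{thm-C}]
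For $k=0$, the angle satisfies
\[
\dot\theta=r(\eps-m\cos2\theta),\qquad \theta(0)=0 .
\]
Since $\eps>0$, it crosses the levels $\frac\pi2+\pi\mathbb Z$ only upwards and transversally. Where $\eps<m$, it crosses the levels $\pi\mathbb Z$ only downwards and transversally.

Let $S=(\ell\pi,\ell\pi+\frac\pi2)$, and note that $u>0$ when $\theta\in S$. Let $I_-$ be the set of $\lambda\in I$ for which either $\theta(\rho_c)\le\ell\pi$, or $\theta(\rho_c)\in S$ and the next exit from $S$ is through its lower endpoint. Define $I_+$ in the same way, with $\theta(\rho_c)\ge\ell\pi+\frac\pi2$ and the upper endpoint. These sets are disjoint. By Lemmas \ref{lem-limit} and \ref{lem-exterior}, $\eps<m$ at $\rho_c$ and up to the exit, so all exits are transversal. As $\rho_c$ depends continuously on $\lambda$, both sets are open in $I$.

For $\lambda=m/4$, Lemma \ref{lem-limit} (ii) and \eqref{eq-hat-eps} give $\hat\eps<\frac7{12}m$ and $Z_*h<\frac23m$. So $\eps<m$ on $[0,\rho_c]$ for large $q$. Then $\theta(\rho_c)<0$, and $m/4\in I_-$.

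For $\lambda=\gamma m$ we have $Z_*>m$. By Lemma \ref{lem-throat} there are $c,\rho_1>0$, independent of $q$, such that $\dot\theta\ge c$ on $[\rho_1,\rho_q]$. Before $\rho_1$ the angle stays above $-\frac\pi2$, and after $\rho_q$ it can lose at most $\pi$. Since $\rho_q\to\infty$, we get $\gamma m\in I_+$ for large $q$.

The interval $I$ is connected, so some $\lambda$ lies in neither set. For this value, $\theta\in S$ at all points after $\rho_c$. Lemma \ref{lem-exterior} gives a global solution on $\rho\ge0$ with a flat end and a normalizable mode, and its cluster satisfies \eqref{eq-cluster}. The function $\alpha$ has exactly $\ell$ zeros on $\rho>0$.

The equations and the data are invariant under $(\rho,X,Z,\beta)\mapsto-(\rho,X,Z,\beta)$. By uniqueness, the solution for $\rho<0$ is the reflection of the one just found. In particular it is smooth at $\rho=0$, and $r,\tau,\eps,\alpha$ are even.
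\end{proof}

\begin{remark*}
The amplitude can be normalized. Multiplying $r,Q,Q_m,n$ by a constant $L$ and dividing $m,q,\eps$ by $L$ preserves the equations and the integer $2qQ_m$. It multiplies the particle number by $L^2$. For a suitable $L$, each state of the lowest Landau level is occupied exactly once.
\end{remark*}

\section{Remaining cases}

Theorem \ref{thm-B} leaves open Einstein-Dirac wormholes with frequencies of both signs. Our method also says nothing about rotating or non-spherical wormholes.

In Theorem \ref{thm-C}, the cluster serves only to lower $\eps$ at large radius. It is natural to ask whether a second Dirac field of positive frequency can take its place. We have not proved this. The theorem concerns the classical equations, in which the mode feels its own mean electric field and vacuum polarization is ignored. We make no claim about the stability of these solutions or about their counterparts in quantum field theory.

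\end{document}
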